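\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The optimal constant for magnetic confinement]{The optimal constant for quantum confinement by a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study essential self-adjointness of the magnetic Schr\"odinger operator
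$$H_A=-(\nabla-iA)^2$$
on $C_c^\infty(\Omega)$, where $\Omega\subset\R^N$ is a bounded domain. Let $B$ be the magnetic field and $\delta(x)=\dist(x,\partial\Omega)$. Colin de Verdi\`ere and Truc asked for the optimal constant $b$ in their sufficient condition $|B|\ge b\,\delta^{-2}$, and showed that it lies in $[\sqrt3/2,1]$. For nearly radial fields in a disc, G.~and I.~Nenciu proved that it is $\sqrt3/2$. We prove that \emph{the optimal constant is $1$, in every dimension $N\ge2$}. More generally, for regular profiles $W$, we give an integral test which is necessary and sufficient for the bound $|B|\ge W(\delta)$ to imply essential self-adjointness in a smooth planar domain. We work in a boundary strip and construct global solutions with prescribed \emph{normalised boundary trace}. The new ingredient is that a nonnegative electric potential $V$ can be imitated by a magnetic field which is everywhere at least $V$.
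\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction.}
Let $\Omega\subset\R^N$ ($N\ge2$) be a bounded domain and let $A\in C^\infty(\Omega;\R^N)$. We consider the operator
$$H_A=-\nabla_A\cdot\nabla_A,\qquad \nabla_A=(D_1,\dots,D_N):=\nabla-iA,$$
defined on $C_c^\infty(\Omega)\subset L^2(\Omega)$. The magnetic field is the skew-symmetric matrix $B_{jk}=\partial_jA_k-\partial_kA_j$, and its intensity $|B|$ is the sum of the positive eigenvalues of $iB$. If $N=2$ we identify $B$ with the function $\curl A=B_{12}$. If $N=3$ then $|B|$ is the length of the usual field vector. We say that $A$ \emph{confines} if $H_A$ is essentially self-adjoint. In that case the field alone keeps a quantum particle in $\Omega$, and no boundary condition is needed.

Put $\delta(x):=\dist(x,\partial\Omega)$ and
$$\Omega_\rho:=\{x\in\Omega:\delta(x)<\rho\},\qquad \Sigma_\rho:=\{x\in\Omega:\delta(x)=\rho\}.$$
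Colin de Verdi\`ere and Truc \cite{CT} studied the condition
\begin{equation}\label{b}
|B|\ge b\,\delta^{-2}\quad\text{near }\partial\Omega.
\end{equation}
They proved that it implies confinement if $N=2$ and $b\ge1$. They proved the same for $N\ge3$ and $b>1$, provided that the direction $B/|B|$ extends continuously to the boundary. They also gave non-confining examples for $b<\sqrt3/2$, and posed the problem of finding the optimal constant in the interval $[\sqrt3/2,1]$.

G.~and I.~Nenciu \cite{NN11} solved this problem in a disc, for fields whose non-radial part is only mildly singular. They showed that such a field confines if
\begin{equation}\label{NN}
B\ge\frac1{\delta^2}\Big(\frac{\sqrt3}2-\frac1{\sqrt3\,\log(1/\delta)}\Big)\quad\text{near }\partial\Omega,
\end{equation}
and that both constants are optimal. As far as we know, the problem has remained open for general fields. We show that the answer is different from the radial one: the optimal constant is $1$.

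\subsection{The role of the local Hardy inequality.}
Marcus and Moroz \cite{MM} studied the operator
$$\L_\mu=\Delta+\frac\mu{\delta^2},\qquad \mu<1/4.$$
They observed that the Hardy inequality is needed only in a thin strip $\Omega_\rho$, where it holds even if it fails in $\Omega$. The situation for $H_A$ is similar. The field may vanish or change sign inside $\Omega$, so that the inequality $H_A\ge|B|$ is in general false, but a version of it holds in a strip.

Throughout the paper $W\in C^\infty((0,\rho_0])$ is a function such that
\begin{equation*}\tag{$W_1$}\label{W1}
c^{-1}\le s^2W(s)\le c\qquad\forall s\in(0,\rho_0],
\end{equation*}
for some $c\ge1$. For a real skew-symmetric matrix $J$ we write $\|J\|$ for the operator norm and $\langle J,B\rangle:=\sum_{j<k}J_{jk}B_{jk}$. Then $|B|$ is the maximum of $\langle J,B\rangle$ over $\|J\|\le1$.

\begin{definition}\label{d-dom}
The field $B$ \emph{dominates} $W$ if, in some strip $\Omega_\rho$, there is a locally Lipschitz field $J$ of real skew-symmetric matrices such that $\nabla J$ is bounded, $\|J\|\le1$ and $\langle J,B\rangle\ge W(\delta)$.
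\end{definition}

If $N=2$ this just means that $|B|\ge W(\delta)$ near $\partial\Omega$, because we can take the locally constant matrix with $J_{12}=\operatorname{sign}B$. If $N=3$ it holds whenever $|B|\ge W(\delta)$ and $B/|B|$ has bounded gradient near $\partial\Omega$.

\begin{lemma}\label{l-Hardy}{\sc (Local magnetic Hardy inequality)}
If $B$ dominates $W$ then there exist $\rho,\kappa>0$ such that, for all $\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{Hardy}
\int_{\Omega_\rho}\big(\sqrt{W(\delta)}-\kappa\big)^2|\psi|^2dx\le\int_\Omega\big(|\nabla_A\psi|^2+\kappa^2|\psi|^2\big)dx.
\end{equation}
\end{lemma}

\subsection{Square integrable solutions and normalised boundary trace.}
To disprove confinement one must find a nonzero $L^2$ solution of $(H_A+1)w=0$. In \cite{MM} the boundary behaviour of a solution is prescribed by a local $\L_\mu$-harmonic function of order $\delta^{\alpha_-}$, where $\alpha_-=\frac12-\sqrt{\frac14-\mu}$. It is measured by the normalised boundary trace of \cite{MN}, that is, by integrating over $\Sigma_\eps$ and dividing by $\eps^{\alpha_-}$. Green potentials have zero trace, so they can be used to correct a local construction without changing its boundary data. The proof of Theorem \ref{t-nec} has a similar structure. Note that $\delta^{\alpha_-}\in L^2(\Omega)$ exactly when $\mu>-3/4$.

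The following computation in a half-plane explains our choice of $\mu$. Suppose that we keep a part $\beta\delta^{-2}$ of the field $b\delta^{-2}$ and replace the rest by the electric potential $(b-\beta)\delta^{-2}$. On functions of $\delta$, in the natural gauge, the resulting operator acts as $-\L_\mu$ with
$$-\mu=\beta^2+b-\beta.$$
The choice $\beta=b$ gives the threshold $\sqrt3/2$. The choice $\beta=1/2$ gives $\mu=\frac14-b$ and the threshold $1$. We shall prove that such a replacement can be achieved by \emph{increasing} the magnetic field.

For a general profile $W$ the role of $s^{\alpha_-}$ is played by
\begin{equation}\label{h}
h(s):=W(s)^{-1/4}e^{S(s)},\qquad S(s):=\int_s^{\rho_0}\sqrt{W(t)}\,dt.
\end{equation}
If $W=bs^{-2}$ then $h$ is a multiple of $s^{\alpha_-}$, with $\mu=\frac14-b$. In a smooth domain we denote by $\hat x$ the boundary point nearest to $x$, for $x$ close to $\partial\Omega$.

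\begin{definition}
Let $\Omega$ be smooth and $0\le f\in C(\partial\Omega)$. A nonnegative function $v\in C(\Omega)$ has \emph{normalised boundary trace} $f$ if
$$\lim_{\eps\to0}\int_{\Sigma_\eps}\Big|\frac{v(x)}{h(\eps)}-f(\hat x)\Big|\,dS_x=0.$$
\end{definition}

We apply this to $v=|w|$, since the phase of a solution $w$ depends on the gauge.

\subsection{Main results.}
The first result is a sufficient condition. It requires no regularity of the boundary.

\begin{theorem}\label{t-suff}
Let $\Omega\subset\R^N$ be a bounded domain. If $B$ dominates $W$ and
\begin{equation}\label{test}
\int_0^{\rho_0}\frac1{\sqrt{W(s)}}\exp\Big(2\int_s^{\rho_0}\sqrt{W(t)}\,dt\Big)ds=\infty,
\end{equation}
then $A$ confines.
\end{theorem}

Condition \eqref{test} says that $h\notin L^2(0,\rho_0)$. The proof of Theorem \ref{t-suff} is an Agmon-type argument, as in \cite{NN09} and \cite{CT}. Our main contribution is the converse. It rests on a general principle, which we state first.

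\begin{theorem}\label{t-trans}
Let $\Omega\subset\R^2$ be any domain, bounded or not. Let $A_0\in C^\infty(\Omega;\R^2)$ and $0\le V\in C^\infty(\Omega)$. If $H_{A_0}+V$ is not essentially self-adjoint on $C_c^\infty(\Omega)$, then there exists $A\in C^\infty(\Omega;\R^2)$ which does not confine and satisfies
$$\curl A\ge\curl A_0+V\quad\text{in }\Omega.$$
\end{theorem}

For the converse of Theorem \ref{t-suff} we assume in addition that
\begin{equation*}\tag{$W_2$}\label{W2}
\limsup_{s\to0}\frac{s|W'(s)|}{W(s)}<\infty,\qquad\limsup_{s\to0}\frac{(\log W)''(s)}{W(s)}<4.
\end{equation*}
This holds for $W=bs^{-2}$ with $b>1/2$, and for its logarithmic perturbations.

\begin{theorem}\label{t-nec}
Let $\Omega\subset\R^2$ be a bounded smooth domain. Assume \eqref{W2}, and assume that the integral in \eqref{test} is finite. Then there exists $A\in C^\infty(\Omega;\R^2)$ such that:

(i) $B\ge W(\delta)$ near $\partial\Omega$;

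(ii) for every $f\in C^\infty(\partial\Omega)$ the equation $(H_A+1)w=0$ has a solution $w_f\in L^2(\Omega)$, depending linearly on $f$, such that $|w_f|$ has normalised boundary trace $|f|$.

In particular $A$ does not confine, and the deficiency indices of $H_A$ are infinite.
\end{theorem}

\begin{theorem}\label{t-N}
Let $N\ge3$ and let $W$ be as in Theorem \ref{t-nec}. Then there exist a bounded smooth domain $\Omega\subset\R^N$ and a non-confining $A\in C^\infty(\Omega;\R^N)$ such that $B$ dominates $W$ and $B/|B|$ extends smoothly to $\partial\Omega$.
\end{theorem}

Thus, under \eqref{W1} and \eqref{W2}, the test \eqref{test} is sharp in every dimension. The solution of the problem of \cite{CT} is a special case.

\begin{corollary}\label{c-main}
(i) For every $N\ge2$, the optimal constant in \eqref{b} is $1$.

(ii) Let $\Omega\subset\R^2$ be a bounded smooth domain, $b>0$ and $\gamma\in\R$. The condition
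\begin{equation}\label{log}
|B|\ge\frac1{\delta^2}\Big(b-\frac\gamma{\log(1/\delta)}\Big)\quad\text{near }\partial\Omega
\end{equation}
implies confinement if and only if either $b>1$, or $b=1$ and $\gamma\le1$.
\end{corollary}

\begin{remark}
By \eqref{NN}, a radial field equal to $b\delta^{-2}$ near the boundary of a disc confines if $\sqrt3/2\le b<1$. By Corollary \ref{c-main} some larger field does not. Hence confinement is not a monotone property of the field. Our construction gives no upper bound for $\delta^2B$, and we do not determine the optimal constant in the smaller class of fields for which $\delta^2B$ is bounded.
\end{remark}

Section \ref{s2} contains the proofs of Lemma \ref{l-Hardy} and Theorem \ref{t-suff}. In Section \ref{s3} we show how to imitate an electric potential, and prove Theorem \ref{t-trans}. This construction is combined with the normalised trace in Section \ref{s4}, which gives Theorem \ref{t-nec} and Corollary \ref{c-main}. Theorem \ref{t-N} is reduced to the planar case in Appendix \ref{app}.

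\section{Local Hardy inequality and confinement}\label{s2}

\subsection{Preliminaries.}
We recall two classical facts, valid in every domain. The first is the criterion for semibounded operators \cite[Section X.1 and Theorem X.26]{RS}, combined with elliptic regularity.

\begin{lemma}\label{l-RS}
Let $0\le V\in C^\infty(\Omega)$ and $\lambda>0$. Both deficiency indices of $H_A+V$ are equal to the dimension of the space
$$\{w\in L^2(\Omega)\cap C^\infty(\Omega):(H_A+V+\lambda)w=0\}.$$
In particular $H_A+V$ is essentially self-adjoint if and only if this space is trivial.
\end{lemma}

The second is the diamagnetic inequality \cite[Theorem 7.21]{LL},
\begin{equation}\label{dia}
\big|\nabla|\psi|\big|\le|\nabla_A\psi|\quad\text{a.e.}
\end{equation}
We also use the identity $B_{jk}=i[D_j,D_k]$. The commutator argument in the next proof goes back to \cite{AHS}; see also \cite{CT}.

\begin{proof}[Proof of Lemma \ref{l-Hardy}]
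Choose $\rho<\rho_0/2$ so that the conditions of Definition \ref{d-dom} hold in $\Omega_{2\rho}$. Put $\theta=(1-\delta/\rho)_+$ and $T=\theta J$, extended by zero to $\Omega$. Then $T$ is locally Lipschitz, $\nabla T$ is bounded and $\|T\|\le\theta$. Since $\langle T,B\rangle=i\sum_{j,k}T_{jk}D_jD_k$, integration by parts gives
$$\int_\Omega\langle T,B\rangle|\psi|^2=-i\sum_{j,k}\int_\Omega\Big(T_{jk}\overline{D_j\psi}\,D_k\psi+(\partial_jT_{jk})\,\overline\psi\,D_k\psi\Big).$$
Therefore
$$\int_{\Omega_\rho}\theta\,W(\delta)|\psi|^2\le\int_{\Omega_\rho}\theta|\nabla_A\psi|^2+C\int_{\Omega_\rho}|\psi||\nabla_A\psi|.$$
In $\Omega_\rho$ we have $1-\theta=\delta/\rho$, so that
$$C|\psi||\nabla_A\psi|\le(1-\theta)|\nabla_A\psi|^2+\frac{C^2\rho}{4\delta}|\psi|^2,\qquad(1-\theta)W(\delta)\le\frac c{\rho\delta}.$$
Consequently, for some $K>0$,
$$\int_{\Omega_\rho}\Big(W(\delta)-\frac K\delta\Big)|\psi|^2\le\int_\Omega|\nabla_A\psi|^2.$$
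Let $\kappa=K\sqrt c/2$. By \eqref{W1}, $(\sqrt{W(s)}-\kappa)^2-\kappa^2\le W(s)-K/s$, and \eqref{Hardy} follows.
\end{proof}

\subsection{The sufficient condition.}

\begin{proof}[Proof of Theorem \ref{t-suff}]
Let $\rho,\kappa$ be as in Lemma \ref{l-Hardy}, and let $w\in L^2(\Omega)$ be a smooth solution of $(H_A+\kappa^2+1)w=0$. By Lemma \ref{l-RS} it is enough to show that $w=0$.

Let $\xi$ be a real Lipschitz function with compact support in $\Omega$. Testing the equation with $\xi^2\overline w$ gives
$$\int_\Omega|\nabla_A(\xi w)|^2+(\kappa^2+1)\xi^2|w|^2=\int_\Omega|\nabla\xi|^2|w|^2.$$
By approximation \eqref{Hardy} applies to $\xi w$. Hence
\begin{equation}\label{agmon}
\int_\Omega\xi^2|w|^2\le\int_\Omega\Big(|\nabla\xi|^2-\mathbf 1_{\Omega_\rho}\big(\sqrt{W(\delta)}-\kappa\big)^2\xi^2\Big)|w|^2.
\end{equation}

Define $\eta(s)=\exp\big(-\int_s^\rho(\sqrt W-\kappa)\,dt\big)$ for $s<\rho$, and $\eta(s)=1$ for $s\ge\rho$. Then $|\eta'|=|\sqrt W-\kappa|\,\eta$ and $\eta\le Ce^{-S}$ on $(0,\rho)$. For $k\ge1$ put $s_k=2^{-k}\rho$. Let $\chi_k(s)$ be $0$ for $s\le s_k$, $1$ for $s\ge2s_k$, and linear in between. We use \eqref{agmon} with $\xi_k=(\eta\chi_k)(\delta)$.

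The integrand on the right is nonpositive a.e.\ outside the layer $E_k=\{s_k<\delta<2s_k\}$. By \eqref{W1}, the oscillation of $S$ on $[s_k,2s_k]$ is bounded independently of $k$. Thus, in $E_k$,
$$|\nabla\xi_k|^2\le Cs_k^{-2}e^{-2S(s_k)}\le\frac{C'}{a_k},\qquad a_k:=\int_{s_k}^{2s_k}h^2\,ds.$$
It follows that
$$a_k\int_\Omega\xi_k^2|w|^2\le C'\int_{E_k}|w|^2.$$
The right hand side is summable in $k$, while $\sum a_k=\infty$ by \eqref{test}. Since $\xi_k$ increases to $\eta(\delta)>0$, we conclude that $w=0$.
\end{proof}

\section{Electric potentials as magnetic fields}\label{s3}

In this section $\Omega$ is an arbitrary domain in $\R^2=\mathbb C$, and $\nabla^\perp=(-\partial_2,\partial_1)$.

\subsection{Green potentials.}
For a measurable function $F$ on $\Omega$ put
$$\|F\|_*:=\sup\Big\{\int_\Omega|F||\psi|\,dx:\ \psi\in H_0^1(\Omega),\ \|\psi\|_{H^1}\le1\Big\}.$$
This norm is monotone in $|F|$ and countably subadditive, and it does not involve any magnetic potential. Since $H^1(\R^2)\subset L^q(\R^2)$ for $2\le q<\infty$,
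\begin{equation}\label{sob}
\|F\|_*\le C_p\|F\|_{L^p}\qquad\forall p\in(1,2].
\end{equation}

\begin{lemma}\label{l-green}
Let $A\in C^\infty(\Omega;\R^2)$. For every $F\in C^\infty(\Omega)$ with $\|F\|_*<\infty$ there is a smooth solution $v=\G_A[F]$ of $(H_A+1)v=F$, depending linearly on $F$, such that
$$|v|\in H_0^1(\Omega),\qquad\big\||v|\big\|_{H^1}\le\|F\|_*.$$
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the closure of $C_c^\infty(\Omega)$ in the Hilbert space of functions $\psi$ with $\|\psi\|_A^2:=\int(|\nabla_A\psi|^2+|\psi|^2)<\infty$. By \eqref{dia}, every $\psi\in\mathcal H$ satisfies $|\psi|\in H_0^1(\Omega)$ and $\||\psi|\|_{H^1}\le\|\psi\|_A$. Hence $\psi\mapsto\int F\overline\psi$ has norm at most $\|F\|_*$ on $\mathcal H$. The Riesz theorem provides $v$, which is smooth by elliptic regularity.
\end{proof}

\subsection{A cloud of vortices.}
We shall cover $\Omega$ by small discs, each carrying a positive field of total flux $2\pi$. A small part of this flux is spread over the disc, and the rest is concentrated in a much smaller core. The spread parts add up to approximately $V$. Since the total flux is $2\pi$, the vector potential of each disc is a pure gauge outside it. What remains is an energy cost, which acts as the potential $V$.

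The multiplier $m$ below is a zero mode of Aharonov--Casher type \cite{AC}. The appearance of a potential in the limit is analogous to the ``strange term'' of Cioranescu and Murat \cite{CM}. Large families of concentrated fluxes were used, for a different purpose, by Christ and Fu \cite{CF}.

\begin{proposition}\label{p-cloud}
Let $V,\Lambda\in C(\Omega)$, $V\ge0$, $\Lambda\ge1$. There exist $A_1\in C^\infty(\Omega;\R^2)$ and $m\in C^\infty(\Omega;\mathbb C)$ such that, with $B_1=\curl A_1$,

(i) $B_1\ge V$ and $H_{A_1}m=B_1m$;

(ii) $|m|\le1$, $\ 1-|m|\in W_0^{1,3/2}(\Omega)$ and $\|\Lambda(1-|m|)\|_{L^2}\le1$;

(iii) $\big\|\Lambda\big((B_1-V)|m|+2|\nabla_{A_1}m|\big)\big\|_*\le1$.
\end{proposition}

\begin{proof}
\emph{Step 1. One vortex.}
Fix a smooth radial function $\phi\ge0$ with compact support in the unit disc and $\int\phi=1$. For $0<t\le1$ put $\phi_t(z)=t^{-2}\phi(z/t)$ and
$$\Gamma_t(z):=(\phi_t*\log|\cdot|)(z)-\log|z|=\int\phi_t(y)\log^+\frac{|y|}{|z|}\,dy.$$
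The equality holds because the mean of $\log|z-y|$ over the circle $|y|=s$ is $\log\max(|z|,s)$. The first expression shows that $\Gamma_t+\log|z|$ is smooth in $\R^2$, with Laplacian $2\pi\phi_t$. The second shows that
\begin{equation}\label{Gam}
0\le\Gamma_t\le\log^+\frac t{|z|},\qquad|\nabla\Gamma_t|\le\frac{\mathbf 1_{\{|z|<t\}}}{|z|},\qquad\Gamma_t\ge\log\frac t{|z|}-c_0,
\end{equation}
where $c_0=-\int\phi\log|y|\,dy$. Writing $\|g\|_X:=\|g\|_{L^2}+\|g\|_{W^{1,3/2}}$, we deduce that
\begin{equation}\label{X}
\|\Gamma_t\|_X\le Ct^{1/3}.
\end{equation}

A vortex is determined by a centre $z_0$, a weight $\sigma\in(0,1)$ and two radii $0<r<\ell\le1$. We associate with it the functions
$$g=\big(\sigma\Gamma_\ell+(1-\sigma)\Gamma_r\big)(\cdot-z_0),\qquad \omega=\phi_r(\cdot-z_0).$$
By \eqref{Gam}, $e^{-g}\le(e^{c_0}r/\ell)^\sigma$ on the support of $\omega$. Choose $p\in(1,2]$ with $2(1-1/p)<\sigma$. Then, by \eqref{sob}, for fixed $\sigma$ and $\ell$,
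\begin{equation}\label{core}
\|\omega e^{-g}\|_*\le C(\sigma,\ell)\,r^{\sigma-2(1-1/p)}\to0\quad\text{as }r\to0.
\end{equation}

\emph{Step 2. Choice of the vortices.}
Take a locally finite cover of $\Omega$ by discs $G_k\Subset\Omega$, $k\ge1$, of area at most $1$. By a partition of unity write $V=\sum V_k$ with $0\le V_k\in C_c(G_k)$. Let $\gamma_k\in(0,1)$ be numbers to be fixed in Step 4.

We claim that for each $k$ there is a finite family $I_k$ of vortices $(z_i,\sigma_i,r_i,\ell_k)$, $i\in I_k$, whose closed discs $\{|z-z_i|\le\ell_k\}$ lie in $G_k$, such that the function
$$\tilde V_k:=2\pi\sum_{i\in I_k}\sigma_i\,\phi_{\ell_k}(\cdot-z_i)$$
and the associated functions $g_i,\omega_i$ satisfy
\begin{equation}\label{small}
0\le\tilde V_k-V_k\le\gamma_k,\qquad\sum_{i\in I_k}\|g_i\|_X\le\gamma_k,\qquad\sum_{i\in I_k}\|\omega_ie^{-g_i}\|_*\le\gamma_k.
\end{equation}

To prove this, pick $\theta\in C_c(G_k)$ with $0\le\theta\le1$ and $\theta=1$ on $\supp V_k$, and put $Y=V_k+\gamma_k\theta/2$. For every sufficiently small $\ell$ we have $|Y*\phi_\ell-Y|\le\gamma_k/4$ and $\ell<\dist(\supp Y,\partial G_k)$. For such an $\ell$, the Riemann sums
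$$\sum_{z\in\tau\mathbb Z^2}\tau^2\,Y(z)\,\phi_\ell(\cdot-z)$$
converge uniformly to $Y*\phi_\ell$ as $\tau\to0$. Take $\tau$ so small that the error is at most $\gamma_k/4$ and $\tau^2\max Y<2\pi$. Let $\tilde V_k$ be this sum, with the zero terms omitted; this defines the centres $z_i$ and the weights $\sigma_i\in(0,1)$. Then $|\tilde V_k-Y|\le\gamma_k/2$. Hence $\tilde V_k\le V_k+\gamma_k$ everywhere and $\tilde V_k\ge V_k$ on $\supp V_k$. Outside $\supp V_k$ we have $\tilde V_k\ge0=V_k$. This gives the first condition in \eqref{small}.

Next,
$$2\pi\sum_{i\in I_k}\sigma_i=\int\tilde V_k\le\int V_k+1,$$
and this bound is independent of $\ell$ and $\tau$. By \eqref{X} we may therefore choose $\ell=\ell_k$ at the outset so small that $\sum_i\sigma_i\|\Gamma_\ell\|_X\le\gamma_k/2$. Finally we choose the finitely many core radii $r_i$. By \eqref{X} and \eqref{core}, the other two conditions in \eqref{small} hold if they are small enough.

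\emph{Step 3. Definition of $A_1$ and $m$.}
Let $I$ be the disjoint union of the $I_k$ and put $g=\sum_{i\in I}g_i\ge0$. This sum is locally finite, and the centres have no accumulation point in $\Omega$. By the Weierstrass theorem \cite[Theorem 15.11]{Ru} there is a holomorphic function $E$ in $\Omega$ whose zeros, counted with multiplicity, are exactly the points $z_i$, $i\in I$. Define
$$\Phi=g+\log|E|,\qquad A_1=\nabla^\perp\Phi,\qquad m=Ee^{-\Phi}.$$
Each $g_i+\log|\cdot-z_i|$ is smooth, so the logarithmic singularities cancel and $\Phi\in C^\infty(\Omega)$. Moreover $|m|=e^{-g}\le1$ and
\begin{equation}\label{B1}
B_1=\Delta\Phi=\sum_k\tilde V_k+2\pi\sum_{i\in I}(1-\sigma_i)\,\omega_i\ge V.
\end{equation}

Write $\nabla_{A_1}=(D_1,D_2)$. Then
$$D_1+iD_2=e^{-\Phi}(\partial_1+i\partial_2)e^{\Phi},\qquad H_{A_1}=B_1-(D_1-iD_2)(D_1+iD_2).$$
As $E$ is holomorphic, $(D_1+iD_2)m=0$, and (i) follows. Away from the zeros of $m$ we have $\partial_j|m|=\operatorname{Re}(\overline m\,D_jm)/|m|$ and $D_2m=iD_1m$. Hence
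\begin{equation}\label{gradm}
|\nabla_{A_1}m|=\sqrt2\,\big|\nabla|m|\big|\le\sqrt2\,|\nabla g|.
\end{equation}

\emph{Step 4. The estimates.}
We have $1-|m|\le g$ and $|m|\le e^{-g_i}$ for every $i$. By \eqref{B1} and \eqref{gradm},
$$(B_1-V)|m|+2|\nabla_{A_1}m|\le\sum_k\Big(\tilde V_k-V_k+\sum_{i\in I_k}\big(2\pi\omega_ie^{-g_i}+2\sqrt2\,|\nabla g_i|\big)\Big).$$
The $k$-th term is supported in $G_k$. Put $\Lambda_k=\sup_{G_k}\Lambda$. By \eqref{small}, and by \eqref{sob} with $p=2$ and $p=3/2$, the norms in (ii) and (iii) are at most $C_0\sum_k\Lambda_k\gamma_k$, where $C_0\ge1$ is an absolute constant. We choose $\gamma_k=2^{-k}/(C_0\Lambda_k)$.

Finally, the series $\sum g_i$ converges in $W^{1,3/2}$ and its terms have compact support in $\Omega$. Thus $g$, and hence also $1-e^{-g}$, belongs to $W_0^{1,3/2}(\Omega)$.
\end{proof}

\begin{corollary}\label{c-int}
Let $A_1,m$ be as above, let $A_0\in C^\infty(\Omega;\R^2)$ and put $A=A_0+A_1$. If $u\in C^\infty(\Omega)$ and $|u|+|\nabla_{A_0}u|\le M\Lambda$, then
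$$\big\|H_A(mu)-m\,(H_{A_0}+V)u\big\|_*\le M.$$
\end{corollary}

\begin{proof}
We have $\nabla_A(mu)=u\nabla_{A_1}m+m\nabla_{A_0}u$. Applying this rule twice and using Proposition \ref{p-cloud}(i), we get
$$H_A(mu)-m\,(H_{A_0}+V)u=(B_1-V)\,mu-2\nabla_{A_1}m\cdot\nabla_{A_0}u,$$
where the dot product is bilinear. Now apply Proposition \ref{p-cloud}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-trans}]
By Lemma \ref{l-RS} there is a smooth solution $u$ of $(H_{A_0}+V+1)u=0$ with $\|u\|_{L^2}=3$. Apply Proposition \ref{p-cloud} with $\Lambda=1+|u|+|\nabla_{A_0}u|$, and put $A=A_0+A_1$. Then $\curl A\ge\curl A_0+V$. By Corollary \ref{c-int}, the smooth function $F=(H_A+1)(mu)$ satisfies $\|F\|_*\le1$. Hence $w=mu-\G_A[F]$ belongs to $L^2(\Omega)$, solves $(H_A+1)w=0$, and
$$\|w\|_{L^2}\ge\|u\|_{L^2}-\|(1-|m|)u\|_{L^2}-\|\G_A[F]\|_{L^2}\ge1.$$
By Lemma \ref{l-RS}, $A$ does not confine.
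\end{proof}

\begin{remark}
Let $\Omega=\R^2\setminus\{0\}$, $A_0=0$ and $V=b|x|^{-2}$ with $0<b<1$. The Bessel function $K_{\sqrt b}(|x|)$ is an $L^2$ solution of $(-\Delta+V+1)u=0$. Hence there is a non-confining field $B\ge b|x|^{-2}$, so the constant $1$ cannot be lowered at an isolated boundary point either.
\end{remark}

\section{Solutions with prescribed normalised trace}\label{s4}

In Subsections 4.1 and 4.2, $\Omega$ and $W$ are as in Theorem \ref{t-nec}. Thus $h\in L^2(0,\rho_0)$.

\subsection{The local model.}
Put $\varphi=\frac14\log W$, so that $h=e^{S-\varphi}$. Since $S'=-\sqrt W$ and $(\sqrt W)'=2\varphi'\sqrt W$, we have
\begin{equation}\label{ode}
h'=-(\varphi'+\sqrt W)\,h,\qquad h''=(\varphi'^2-\varphi''+W)\,h.
\end{equation}
By \eqref{W1} and \eqref{W2} there is $\eps_0>0$ such that, for small $s$,
\begin{equation}\label{phi}
|\varphi'(s)|\le C/s,\qquad W(s)-\varphi''(s)\ge\eps_0s^{-2}.
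\end{equation}

Choose $\rho<\min(1,\rho_0/2)$ so small that $\delta$ and $x\mapsto\hat x$ are smooth on $\overline{\Omega_{2\rho}}$. Let $\Phi_0\in C^\infty(\Omega)$ be equal to $\varphi(\delta)$ in $\Omega_\rho$, and put $A_0=\nabla^\perp\Phi_0$. Then $\operatorname{div}A_0=0$ and, in $\Omega_\rho$,
$$|A_0|=|\varphi'(\delta)|,\qquad A_0\cdot\nabla\delta=0,\qquad\curl A_0=\varphi''(\delta)+\varphi'(\delta)\Delta\delta.$$
By \eqref{phi}, $W(\delta)-\curl A_0$ is positive near $\partial\Omega$. After decreasing $\rho$, we can therefore choose $V\in C^\infty(\Omega)$, $V\ge0$, such that
\begin{equation}\label{V}
\curl A_0+V=W(\delta)\quad\text{in }\Omega_\rho.
\end{equation}
If $W=bs^{-2}$, the leading terms of $\curl A_0$ and $|A_0|^2+V$ are $\frac12\delta^{-2}$ and $(b-\frac14)\delta^{-2}$. This is the choice $\beta=1/2$, $\mu=\frac14-b$ described in the introduction.

Fix a smooth function $\zeta$ on $\Omega$ with $0\le\zeta\le1$, equal to $1$ in $\Omega_{\rho/4}$ and to $0$ outside $\Omega_{\rho/2}$. For $f\in C^\infty(\partial\Omega)$ put
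$$\tilde f(x)=f(\hat x),\qquad u_f=\zeta\,\tilde f\,h(\delta),\qquad\Lambda=1+\zeta\,\frac{h(\delta)}\delta.$$

\begin{lemma}\label{l-model}
We have $u_f\in L^2(\Omega)$ and $\|\Lambda\|_*<\infty$. There is a constant $M_f$ such that
$$|u_f|+|\nabla_{A_0}u_f|+|(H_{A_0}+V+1)u_f|\le M_f\Lambda\quad\text{in }\Omega.$$
\end{lemma}

\begin{proof}
As $h\in L^2(0,\rho_0)$, the functions $\zeta h(\delta)$ and $u_f$ belong to $L^2(\Omega)$. The classical Hardy inequality in a bounded smooth domain (see, e.g., \cite{MMP}) states that $\|\psi/\delta\|_{L^2}\le C\|\nabla\psi\|_{L^2}$ for $\psi\in H_0^1(\Omega)$. By the Cauchy--Schwarz inequality it gives $\|\Lambda\|_*<\infty$.

It suffices to check the last assertion near $\partial\Omega$, where $\zeta=1$. There $\nabla\tilde f\cdot\nabla\delta=0$ and
$$H_{A_0}=-\Delta+2iA_0\cdot\nabla+\varphi'^2,\qquad V=W-\varphi''-\varphi'\Delta\delta.$$
Using \eqref{ode} we obtain
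\begin{align*}
(H_{A_0}+V)u_f&=\tilde f\big(-h''+(\varphi'^2-\varphi''+W)h\big)-\tilde f\,(h'+\varphi'h)\Delta\delta\\
&\qquad-h\,\Delta\tilde f+2ih\,A_0\cdot\nabla\tilde f\\
&=h\,\big(\tilde f\sqrt W\,\Delta\delta-\Delta\tilde f+2iA_0\cdot\nabla\tilde f\big).
\end{align*}
By \eqref{W1} and \eqref{phi} this is $O(h/\delta)$. By \eqref{ode} the same bound holds for $u_f$ and $\nabla_{A_0}u_f$.
\end{proof}

\subsection{Global solutions.}

\begin{proof}[Proof of Theorem \ref{t-nec}]
Apply Proposition \ref{p-cloud} with the functions $V$ and $\Lambda$ of the previous subsection, which do not depend on $f$. Put $A=A_0+A_1$. By \eqref{V}, $B\ge W(\delta)$ in $\Omega_\rho$. This proves (i).

Let $f\in C^\infty(\partial\Omega)$ and $F_f=(H_A+1)(mu_f)$. By Corollary \ref{c-int} and Lemma \ref{l-model},
$$\|F_f\|_*\le M_f+\|m\,(H_{A_0}+V+1)u_f\|_*\le M_f\,(1+\|\Lambda\|_*)<\infty.$$
Put
$$v_f=\G_A[F_f],\qquad w_f=mu_f-v_f.$$
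Then $w_f\in L^2(\Omega)$, $(H_A+1)w_f=0$, and $w_f$ depends linearly on $f$.

It remains to compute the trace. For small $\eps$ we have $u_f=h(\eps)\tilde f$ on $\Sigma_\eps$. Hence
\begin{equation}\label{tr}
\int_{\Sigma_\eps}\Big|\frac{|w_f|}{h(\eps)}-|\tilde f|\Big|\,dS\le\|f\|_{L^\infty}\int_{\Sigma_\eps}(1-|m|)\,dS+\frac1{h(\eps)}\int_{\Sigma_\eps}|v_f|\,dS.
\end{equation}
Integration along normals shows that every continuous $\psi\in W_0^{1,1}(\Omega)$ satisfies
$$\int_{\Sigma_\eps}|\psi|\,dS\le C\int_{\Omega_\eps}|\nabla\psi|\,dx.$$
Taking $\psi=1-|m|$, which is allowed by Proposition \ref{p-cloud}(ii), we see that the first term on the right of \eqref{tr} tends to zero. Taking $\psi=|v_f|\in H_0^1(\Omega)$ and using $|\Omega_\eps|\le C\eps$, we get $\int_{\Sigma_\eps}|v_f|\,dS\le C\sqrt\eps$. On the other hand, by \eqref{W1},
$$h(\eps)\ge c^{-1/4}\sqrt\eps\,e^{S(\eps)},\qquad S(\eps)\to\infty.$$
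So the second term also tends to zero: the Green potential has zero normalised trace. This proves (ii).

In particular $w_f\ne0$ whenever $f\ne0$. Thus $f\mapsto w_f$ is injective, and the last assertion follows from Lemma \ref{l-RS}.
\end{proof}

\subsection{Critical constants.}

\begin{proof}[Proof of Corollary \ref{c-main}]
Let $b>1/2$, $L=\log(1/s)$ and $W(s)=s^{-2}(b-\gamma/L)$. For small $\rho_0$ this function satisfies \eqref{W1}. It also satisfies \eqref{W2}, because $sW'/W\to-2$ and $(\log W)''/W\to2/b<4$. Further,
$$\sqrt{W(s)}=\frac1s\Big(\sqrt b-\frac\gamma{2\sqrt b\,L}+O(L^{-2})\Big),$$
so that $h(s)^2$ is bounded above and below by positive multiples of
$$s^{1-2\sqrt b}\,L^{-\gamma/\sqrt b}.$$
Hence \eqref{test} holds exactly when $b>1$, or $b=1$ and $\gamma\le1$. Theorems \ref{t-suff} and \ref{t-nec} now give (ii) for $b>1/2$. If $b\le1/2$, a non-confining field with $B\ge\frac34\delta^{-2}$ near $\partial\Omega$ also satisfies \eqref{log}. This completes the proof of (ii).

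Taking $\gamma=0$ and $1/2<b<1$ in Theorem \ref{t-nec} (for $N=2$) or in Theorem \ref{t-N} (for $N\ge3$), we obtain non-confining fields which satisfy \eqref{b} and have a direction that is regular up to the boundary. Together with the sufficient condition of \cite{CT} recalled in the introduction, this proves (i).
\end{proof}

\appendix

\section{Non-confinement for $N\ge3$}\label{app}

We rotate the planar example about an axis. For $N=3$ the resulting domain is a solid torus and the field is toroidal.

\begin{proof}[Proof of Theorem \ref{t-N}]
Write $x=(x',x_N)$ and $r=|x'|$. Let $D$ be a disc in the $(r,x_N)$-plane whose closure lies in $\{r>0\}$, and put
$$\Omega=\{x\in\R^N:(r,x_N)\in D\}.$$
This is a bounded smooth domain. By rotational symmetry, $\delta(x)=\dist((r,x_N),\partial D)$. Let $a=(a_1,a_2)$ be the potential given by Theorem \ref{t-nec} in $D$, and define
$$A(x)=\Big(a_1(r,x_N)\frac{x'}r,\ a_2(r,x_N)\Big).$$
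As a $1$-form, $A=a_1\,dr+a_2\,dx_N$. Hence $B=(\curl a)\,J$, where $J$ is the matrix of the $2$-form $dr\wedge dx_N$. The matrix $J$ is smooth on $\overline\Omega$ and $\|J\|=1$. Near $\partial\Omega$ we have
$$|B|=\langle J,B\rangle=\curl a\ge W(\delta),\qquad B/|B|=J.$$
Thus $B$ dominates $W$ and its direction extends smoothly to the boundary.

On functions of $(r,x_N)$ the operator $H_A$ acts as $H_a-\frac{N-2}r(\partial_r-ia_1)$. Consequently, with $k=(N-2)/2$,
\begin{equation}\label{rot}
H_A(r^{-k}w)=r^{-k}(H_a+q)w,\qquad q=\frac{k(k-1)}{r^2},
\end{equation}
for every $w\in C^\infty(D)$. The function $q$ is real and bounded on $D$. Since $H_a$ is not essentially self-adjoint, neither is $H_a+q$. Fix $\lambda>\sup_D|q|$. By Lemma \ref{l-RS} there is a nonzero smooth $w\in L^2(D)$ such that $(H_a+q+\lambda)w=0$. By \eqref{rot}, $r^{-k}w$ is a nonzero solution of $(H_A+\lambda)u=0$, and it belongs to $L^2(\Omega)$. By Lemma \ref{l-RS} again, $A$ does not confine.
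\end{proof}

\end{document}
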